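\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}
\crefname{equation}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\CeqP}{\mathsf{C_{=}P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

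\title{Negative digraphs and impartial hypergraphs cannot be classified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao and Zhou classified the digraphs with constant density in tournaments, and asked for classifications of the negative (tournament anti-Sidorenko) digraphs and of the impartial directed hypergraphs. We prove that no algorithm decides whether a digraph is negative, even if it is connected, bipartite and series--parallel. We also prove that for every $k \ge 4$, recognizing impartial oriented $k$-uniform hypergraphs is $\CeqP$-complete.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A digraph is \emph{impartial} if it has the same density in every large tournament. Zhao and Zhou~\cite{ZZ} proved that the impartial digraphs are exactly the disjoint unions of trees built by a simple doubling rule. They ended with two problems \cite[Problems 8.3 and 8.4]{ZZ}, which contain the following questions.
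\begin{quote}
For which digraphs is the density in a tournament largest when the tournament is random? Which directed hypergraphs are impartial?
\end{quote}
We show that the first question has no algorithmic answer. For hypergraphs of uniformity at least $4$ whose edges are oriented by a sign, the second has no efficiently checkable answer unless the polynomial hierarchy collapses.

Our digraphs have no loops or antiparallel edges, and $H$ denotes the underlying graph of $\vec H$. A \emph{tourneyon} is a measurable $W \colon [0,1]^2 \to [0,1]$ with $W(x,y) + W(y,x) = 1$, and
\[
t(\vec H, W) := \int_{[0,1]^{V(H)}} \prod_{(u,v) \in E(\vec H)} W(x_u, x_v) \prod_{v \in V(H)} dx_v.
\]

\begin{definition}
A digraph $\vec H$ is \emph{negative}, or \emph{tournament anti-Sidorenko}, if $t(\vec H, W) \le 2^{-|E(H)|}$ for every tourneyon $W$. It is \emph{locally negative} if there is some $\eps > 0$ such that this inequality holds whenever $W$ is within $\eps$ of the constant $1/2$ in the cut norm.
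\end{definition}

\begin{example}[\cite{FHMZ}] \label{ex:amgm}
The densities of the $2^{|E(F)|}$ orientations of a graph $F$ sum to $1$. By the AM--GM inequality, the disjoint union of all these orientations is negative.
\end{example}

If different orientations are repeated different numbers of times, the union may or may not be negative. We will see that there is no way to tell which.

\begin{theorem} \label{thm:main}
There is an algorithm that, given a Turing machine $M$, outputs a connected digraph $\vec H$, with $H$ bipartite and $K_4$-minor-free, such that
\begin{enumerate}
\item[(a)] if $M$ does not halt, then $\vec H$ is negative;
\item[(b)] if $M$ halts, then $\vec H$ is not locally negative.
\end{enumerate}
In particular, negativity and local negativity are both undecidable.
\end{theorem}

\begin{remark}
A digraph fails to be negative exactly when its homomorphism density in some finite tournament exceeds $2^{-|E(H)|}$, and one can search for such a tournament. \cref{thm:main} therefore has two consequences. First, the order of the smallest such tournament is not bounded by any computable function of $|V(H)|$. Second, every sound proof system with mechanically checkable proofs fails to certify some negative digraph. This applies to sums of squares, to entropy arguments, and to any finite list of effective constructions.
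\end{remark}

We now turn to hypergraphs. An \emph{oriented $k$-graph} is a $k$-uniform hypergraph in which each edge is given an ordering, up to even permutations. This is the notion that \cite[Section 8.2]{ZZ} associates with the alternating group, and for $k=2$ it is a digraph. A \emph{$k$-tournament} is an oriented complete $k$-graph. An oriented $k$-graph $\vec H$ is \emph{impartial} if, for some $n \ge |V(H)|$, all $n$-vertex $k$-tournaments contain equally many copies of $\vec H$.

\begin{example}
Every orientation of the loose triangle $\{x_1x_2y_3,\, x_2x_3y_1,\, x_3x_1y_2\}$ is impartial, by \cref{lem:criterion} below. So for $k \ge 3$ an impartial hypergraph can contain cycles.
\end{example}

Recall that $\CeqP$ is the class of problems that ask whether a function in $\#\mathsf{P}$ equals a given polynomial-time computable function.

\begin{theorem} \label{thm:hyper}
For every $k \ge 4$, deciding whether an oriented $k$-graph is impartial is $\CeqP$-complete.
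\end{theorem}

\begin{remark}
For $k = 2$, the theorem of Zhao and Zhou gives a polynomial-time test. For $k \ge 4$, a description by polynomially many checkable construction steps would put the problem in $\mathsf{NP}$, and a description by efficiently checkable obstructions would put it in $\mathsf{coNP}$. Since $\mathsf{PP} \subseteq \mathsf{NP}^{\CeqP}$, either would collapse the polynomial hierarchy, by Toda's theorem~\cite{Toda}.
\end{remark}

The two theorems do not cover every part of the problems in \cite{ZZ}. We prove nothing about positive digraphs, about the case $k=3$, or about the other ways of directing a hyperedge.

\subsection*{Background and motivation.}
Negativity is a tournament analog of Sidorenko's inequality with the direction reversed, and it has been studied one family at a time. Directed paths are negative~\cite{SSZ}, and a directed cycle is negative exactly when its length is not divisible by $4$~\cite{GKLV}. Fox, Himwich, Mani, and Zhou~\cite{FHMZ} classified the negative stars and showed that the largest number of edges in a negative digraph on $v$ vertices is $(1+o(1))v\log_2 v$. Further families of negative paths and trees were found by He, Mani, Nie, Tung, and Wei~\cite{HMNTW}, by Chen, Clemen, and Noel~\cite{CCN}, and by Chen and Lin~\cite{CL}.

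The local problem looked more tractable. Extending work of Lov\'asz~\cite{Lov11}, Fox and Wei~\cite{FW} showed that an undirected graph is locally Sidorenko if and only if it is a forest or has even girth. He et al.~\cite{HMNTW} introduced local negativity with this result in mind, and gave algorithms that decide it for paths and cycles whose order is not divisible by $4$. \cref{thm:main} shows that no such algorithm exists for series--parallel digraphs.

The closest earlier result is due to Chen, Lin, Ma, and Wei~\cite{CLMW}. Following the theorem of Hatami and Norine~\cite{HN} for graphs, they proved that polynomial inequalities among digraph densities in tournaments are undecidable. Such an inequality involves many digraphs with arbitrary coefficients, while negativity compares one digraph with the random tournament. Disjoint unions suggest a way to pass from the former to the latter, since they turn multiplicities into coefficients of logarithms of densities. The difficulty is that a logarithm has a negative second-order term, and this term can swamp the violation that we want to detect. We get around it by finding an undecidable family of inequalities that involve only \emph{three} points of the tournament. On a set of measure $\eps$, such an inequality can fail by order $\eps^3$, while the second-order terms are $O(\eps^4)$.

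Our source of undecidability is the theorem $\mathsf{MIP}^* = \mathsf{RE}$ of Ji, Natarajan, Vidick, Wright, and Yuen~\cite{JNVWY}. It is the only deep result that we use.

\subsection*{Outline}
\begin{itemize}
\item We express a three-point inequality as the negativity of a single digraph (\cref{sec:digraph}).
\item We express a quadratic trace inequality for positive semidefinite matrices as a three-point inequality (\cref{sec:matrix}).
\item We show that these trace inequalities are undecidable, which completes the proof of \cref{thm:main} (\cref{sec:games}).
\item We describe impartiality of a hypergraph by signed counts of its subgraphs (\cref{sec:odd}), and build a hypergraph in which these counts evaluate a given circuit (\cref{sec:circuit}). This proves \cref{thm:hyper}.
\end{itemize}

\section{Reduction to three points} \label{sec:digraph}

A \emph{kernel} is a measurable function $U \colon X \times Y \to [-1,1]$, where $X$ and $Y$ are probability spaces. We call it \emph{finite} if $X$ and $Y$ are finite, \emph{balanced} if all its rows and columns have mean zero, and \emph{skew} if $X = Y$ and $U(x,y) = -U(y,x)$. For a polynomial $Q(\alpha,\beta,\gamma)$, put
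\[
K_U(x,y) := \int_Y U(x,w)U(y,w) \, dw, \qquad
\Lambda_Q(U) := \int_{X^3} Q\big(K_U(x,y), K_U(x,z), K_U(y,z)\big) \, dx\,dy\,dz.
\]

\begin{proposition} \label{prop:digraph}
Given $Q \in \mathbb Z[\alpha,\beta,\gamma]$ divisible by $\beta^2\gamma^2$, one can compute a connected digraph $\vec H$, with $H$ bipartite and $K_4$-minor-free, such that
\begin{enumerate}
\item[(a)] if $\Lambda_Q(U) \le 0$ for every kernel $U$, then $\vec H$ is negative;
\item[(b)] if $\Lambda_Q(U) > 0$ for some finite balanced kernel $U$, then $\vec H$ is not locally negative.
\end{enumerate}
\end{proposition}

Tourneyons $W$ correspond to skew kernels $B = 2W - 1$ on $[0,1]$. A skew kernel on a finite probability space will be viewed as a step function on $[0,1]$. Write
\[
\tau(\vec H, B) := 2^{|E(H)|} t(\vec H, W) = \int \prod_{(u,v) \in E(\vec H)} \big(1 + B(x_u,x_v)\big) \prod_v dx_v,
\]
so that negativity means $\tau(\vec H, B) \le 1$ for all skew $B$.

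Let $n \ge 1$ be at least the degree of $Q$. Let $F$ be the graph with three \emph{hubs} $h_1, h_2, h_3$ in which every two hubs are joined by $n$ paths of length two, all with different middle vertices. It has $6n$ edges. For $\sigma \in \{\pm 1\}^{E(F)}$, let $\vec F_\sigma$ be the orientation in which an edge $e$ points away from its hub if and only if $\sigma_e = 1$. Abbreviate $\tau_\sigma := \tau(\vec F_\sigma, B)$.

\begin{lemma} \label{lem:mult}
One can compute positive integers $n_\sigma$ such that, for every skew kernel $B$,
\begin{equation} \label{eq:linear}
\sum_\sigma n_\sigma (\tau_\sigma - 1) = 2^{6n} \Lambda_Q(B).
\end{equation}
\end{lemma}

\begin{proof}
An edge $e$ with hub $h(e)$ and middle vertex $w(e)$ contributes the factor $1 + \sigma_e B(x_{h(e)}, x_{w(e)})$ to the integrand of $\tau_\sigma$. Let $\chi_S(\sigma) = \prod_{e \in S} \sigma_e$ for $S \subseteq E(F)$. Then
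\[
2^{-6n} \sum_\sigma \chi_S(\sigma) \tau_\sigma = \int \prod_{e \in S} B(x_{h(e)}, x_{w(e)}) \prod_v dx_v.
\]
For $S = \emptyset$ this says that $\sum_\sigma (\tau_\sigma - 1) = 0$. If $S$ consists of $i$ paths from $h_1$ to $h_2$, $j$ paths from $h_1$ to $h_3$, and $l$ paths from $h_2$ to $h_3$, then the right-hand side is $\Lambda_{\alpha^i\beta^j\gamma^l}(B)$.

Replace every monomial of $Q$ by a corresponding $\chi_S$, and call the resulting integer-valued function $c(\sigma)$. Then $\sum_\sigma c(\sigma)\tau_\sigma = 2^{6n}\Lambda_Q(B)$. Also $\sum_\sigma c(\sigma) = 0$, as $Q$ has no constant term. Take $n_\sigma = N + c(\sigma)$ with $N = 1 + \max_\sigma |c(\sigma)|$.
\end{proof}

To construct $\vec H$, take one vertex $o$ and $2n_\sigma$ disjoint copies of $\vec F_\sigma$ for every $\sigma$. For $n_\sigma$ of these copies add an edge from $o$ to the hub $h_1$, and for the others add an edge from $h_1$ to $o$. (Attaching isomorphic pieces by opposite edges is a device from \cite{FHMZ,HMNTW}.) The graph $H$ is connected, and it is bipartite with the hubs on one side. Its blocks are single edges and copies of $F$, so it has no $K_4$-minor.

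Let $f_\sigma(x) \ge 0$ be the integral defining $\tau_\sigma$ with $x_{h_1} = x$ held fixed, and let $g_\sigma(v) = \int B(v,x) f_\sigma(x) \, dx$. Note that $|g_\sigma| \le \int f_\sigma = \tau_\sigma$. If $o$ is placed at $v$, then each copy of $\vec F_\sigma$ contributes $\tau_\sigma + g_\sigma(v)$ or $\tau_\sigma - g_\sigma(v)$, according to the direction of its edge to $o$. Hence
\begin{equation} \label{eq:product}
\tau(\vec H, B) = \int \prod_\sigma \paren{\tau_\sigma^2 - g_\sigma(v)^2}^{n_\sigma} dv.
\end{equation}

\begin{proof}[Proof of \cref{prop:digraph}(a)]
By \cref{eq:product}, the inequality $\tau_\sigma \le e^{\tau_\sigma - 1}$, and \cref{eq:linear},
\[
\tau(\vec H, B) \le \prod_\sigma \tau_\sigma^{2n_\sigma} \le \exp\paren{2^{6n+1}\Lambda_Q(B)} \le 1. \qedhere
\]
\end{proof}

For part (b), fix a finite balanced kernel $U \colon X \times Y \to [-1,1]$ and let $\eps \to 0$. Make $X \sqcup Y$ a probability space by scaling the measure of $X$ by $\eps$ and that of $Y$ by $1-\eps$. Define a skew kernel on it by
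\[
B_\eps(x,w) = -B_\eps(w,x) = U(x,w) \qquad (x \in X,\ w \in Y),
\]
and $B_\eps = 0$ on $X^2 \cup Y^2$. It is balanced, and its cut norm is at most $2\eps$. The implied constants below depend only on $Q$.

\begin{lemma} \label{lem:thin}
For $B = B_\eps$ we have $\tau_\sigma = 1 + O(\eps^2)$, $\sup |g_\sigma| = O(\eps^2)$, and
\[
\Lambda_Q(B_\eps) = \eps^3 \Lambda_Q(U) + O(\eps^4).
\]
\end{lemma}

\begin{proof}
Let $K = K_{B_\eps}$. Then $K = (1-\eps)K_U$ on $X^2$, $K = 0$ on $X \times Y$, and $|K| \le \eps$ on $Y^2$. Since $B_\eps$ is balanced, $\int K(x,y) \, dy = 0$ for all $x$. For the same reason, integrating out the middle vertex of a path between hubs placed at $x$ and $y$ gives $1 \pm K(x,y)$.

Expand the product of these $3n$ factors in $f_\sigma(x)$. The constant term is $1$, and a term with exactly one factor $K$ integrates to zero. Consider a term with at least two factors $K$. It involves two or three hubs, and it vanishes unless they lie all in $X$ or all in $Y$. The part where they lie in $Y$ contributes $O(\eps^2)$. The part where they lie in $X$ contributes $O(\eps)$, since some hub other than $h_1$ is involved. If $x \in Y$, this last part is zero unless the hubs involved are exactly $h_2$ and $h_3$, so it contributes $O(\eps^2)$. Thus
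\[
f_\sigma - 1 = O(\eps) \text{ on } X \qquad \text{and} \qquad f_\sigma - 1 = O(\eps^2) \text{ on } Y,
\]
and so $\int |f_\sigma - 1| = O(\eps^2)$. This proves the first two claims, because $g_\sigma(v) = \int B_\eps(v,x)(f_\sigma(x) - 1) \, dx$.

Since $\beta^2\gamma^2$ divides $Q$, the integrand of $\Lambda_Q(B_\eps)$ vanishes outside $X^3 \cup Y^3$ and is $O(\eps^4)$ on $Y^3$. The integral over $X^3$ is $\eps^3(\Lambda_Q(U) + O(\eps))$.
\end{proof}

\begin{proof}[Proof of \cref{prop:digraph}(b)]
By \cref{eq:product}, \cref{lem:thin} and \cref{eq:linear},
\[
\log \tau(\vec H, B_\eps) = 2\sum_\sigma n_\sigma(\tau_\sigma - 1) + O(\eps^4) = 2^{6n+1}\eps^3\Lambda_Q(U) + O(\eps^4).
\]
This is positive for all small $\eps > 0$.
\end{proof}

\section{From three points to matrices} \label{sec:matrix}

By a \emph{trace form} we mean an expression
\[
q(S) = \sum_{i,j=1}^m q_{ij} \tr(S_iS_j)
\]
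with rational coefficients $q_{ij}$. It is \emph{valid} if $q(S) \le 0$ for all $d$ and all real positive semidefinite $d \times d$ matrices $S_1, \dots, S_m$.

\begin{proposition} \label{prop:matrix}
Given a trace form $q$, one can compute $Q \in \mathbb Z[\alpha,\beta,\gamma]$ divisible by $\beta^2\gamma^2$ such that
\begin{enumerate}
\item[(a)] if $q$ is valid, then $\Lambda_Q(U) \le 0$ for every kernel $U$;
\item[(b)] if $q$ is not valid, then $\Lambda_Q(U) > 0$ for some finite balanced kernel $U$.
\end{enumerate}
\end{proposition}

The idea is to read each row of $U$ as a vector. Its component along the row of $z$ is a label, which says to which matrix $S_i$ the row belongs. The remaining components give a rank-one summand of that matrix.

Fix distinct rationals $r_1, \dots, r_m \in (1/3, 1/2]$, and note that all products $r_jr_l$ are at most $1/4$. By interpolation, choose rational polynomials $p_i$ such that $p_i(r_i^2) = 1$ and $p_i$ vanishes at $0$, at $1$, at $r_j^2$ for all $j \ne i$, and at $(r_jr_l)^2$ for all $j,l$. Let $\phi_i(\beta) = p_i(\beta^2)^4$ and
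\begin{equation} \label{eq:Q}
Q(\alpha,\beta,\gamma) = (\alpha - \beta\gamma)^2 \sum_{i,j=1}^m q_{ij} \phi_i(\beta)\phi_j(\gamma).
\end{equation}
This is divisible by $\beta^2\gamma^2$. Multiplying it by a positive integer makes its coefficients integers and does not affect (a) or (b), so we work with \cref{eq:Q}.

\begin{proof}[Proof of \cref{prop:matrix}(a)]
Let $K = K_U$ and $b_x = U(x,\cdot) \in L^2(Y)$. Fix $z \in X$. Since $\norm{b_z} \le 1$, the operator $T = I - b_z \otimes b_z$ is positive semidefinite. The vectors $v_x = T^{1/2}b_x$ satisfy
\[
\ang{v_x, v_y} = K(x,y) - K(x,z)K(y,z).
\]
So the integral of $Q(K(x,y), K(x,z), K(y,z))$ over $x$ and $y$ equals
\begin{equation} \label{eq:inner}
\sum_{i,j} q_{ij} \iint \phi_i(K(x,z)) \, \phi_j(K(y,z)) \, \ang{v_x,v_y}^2 \, dx\,dy.
\end{equation}
If the $v_x$ lie in a finite-dimensional space, then \cref{eq:inner} is $q(S)$ for
\[
S_i = \int \phi_i(K(x,z)) \, v_xv_x^{\mathsf T} \, dx.
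\]
These matrices are positive semidefinite because $\phi_i \ge 0$, so \cref{eq:inner} is at most $0$. The general case follows by projecting the $v_x$ onto increasing finite-dimensional subspaces and using dominated convergence. Now integrate over $z$.
\end{proof}

\begin{proof}[Proof of \cref{prop:matrix}(b)]
Suppose that $q(S) > 0$ for positive semidefinite $d \times d$ matrices $S_i$, and write $S_i = \sum_{a=1}^d v_{ia}v_{ia}^{\mathsf T}$ with $v_{ia} \in \mathbb R^d$. Let $\eta > 0$ be small. Implied constants in this proof may depend on $q$ and on the $v_{ia}$.

Let $Y = \{\pm 1\} \times \{\pm 1\}^d$ with the uniform measure, and write its points as $(w_0, w)$. The kernel $U$ has the following rows.
\begin{itemize}
\item There are two \emph{special} rows $\pm w_0$, of equal measure and total measure $\theta = \eta^5$.
\item There are $2md$ \emph{ordinary} rows $\pm(r_iw_0 + \eta\ang{v_{ia}, w})$, for $i \in [m]$ and $a \in [d]$, of equal measure and total measure $1 - \theta$.
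\end{itemize}
For small $\eta$ the entries lie in $[-1,1]$. Every row has mean zero, and the signs $\pm$ make every column have mean zero. Up to sign, the value of $K = K_U$ is
\begin{itemize}
\item $1$ on two special rows, where every $\phi_l$ vanishes;
\item $r_i$ on a special row and the row $(i,a)$, where $\phi_i = 1$ and every other $\phi_l$ vanishes;
\item $r_ir_j + \eta^2\ang{v_{ia}, v_{jb}}$ on the rows $(i,a)$ and $(j,b)$, where every $\phi_l$ is $O(\eta^8)$.
\end{itemize}

Suppose first that $z$ is special. Then the integrand of $\Lambda_Q(U)$ vanishes unless $x$ and $y$ are ordinary, say with indices $(i,a)$ and $(j,b)$. In that case
\[
K(x,y) - K(x,z)K(y,z) = \pm\eta^2\ang{v_{ia}, v_{jb}},
\]
and the integrand is $q_{ij}\eta^4\ang{v_{ia}, v_{jb}}^2$. As $\sum_{a,b}\ang{v_{ia}, v_{jb}}^2 = \tr(S_iS_j)$, the special $z$ contribute $\theta(1-\theta)^2(md)^{-2}\eta^4 q(S)$.

Suppose next that $z$ is ordinary. The triples in which both, one, or neither of $x$ and $y$ is special contribute $O(\theta^2)$, $O(\theta\eta^8)$, and $O(\eta^{16})$, respectively. Altogether,
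\[
\Lambda_Q(U) = (md)^{-2} q(S) \, \eta^9 + O(\eta^{10}),
\]
which is positive for small $\eta$.
\end{proof}

\section{Nonlocal games} \label{sec:games}

It remains to show that validity of trace forms is undecidable.

A \emph{game} $G$ consists of disjoint finite sets $\mathcal X$ and $\mathcal Y$ of questions, a finite set $\mathcal A$ of answers, a rational probability distribution $\mu$ on $\mathcal X \times \mathcal Y$, and a predicate $V(x,y,a,b) \in \{0,1\}$. A \emph{strategy} consists of a unit vector $\psi \in \mathbb C^d \otimes \mathbb C^d$, for some finite $d$, and positive semidefinite $d \times d$ matrices $E_{\xi,a}$, for $\xi \in \mathcal X \cup \mathcal Y$ and $a \in \mathcal A$, with $\sum_a E_{\xi,a} = I$ for every $\xi$. Its value is
\[
\sum_{x,y,a,b} \mu(x,y) V(x,y,a,b) \ang{\psi, (E_{x,a} \otimes E_{y,b})\psi},
\]
and $\val^*(G)$ is the supremum of the values of all strategies.

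\begin{theorem}[Ji, Natarajan, Vidick, Wright, and Yuen~\cite{JNVWY}] \label{thm:mip}
There is an algorithm that, given a Turing machine $M$, outputs a game $G$ such that $\val^*(G) = 1$ if $M$ halts on the empty input, and $\val^*(G) \le 1/2$ otherwise.
\end{theorem}

The description of strategies by traces of products of positive semidefinite matrices is known; see Laurent and Piovesan~\cite{LP} and Sikora and Varvitsiotis~\cite{SV}. We need a version in which the linear constraints are replaced by a quadratic penalty that does not depend on the dimension.

\begin{lemma} \label{lem:game}
Given a game $G$, one can compute a trace form $q$ that is valid if $\val^*(G) \le 1/2$ and is not valid if $\val^*(G) > 3/4$.
\end{lemma}

\begin{proof}
The variables are matrices $S_{\xi,a}$, one for each question $\xi$ and answer $a$. Let $\ell$ be the number of questions, and let $\norm{\cdot}$ be the Frobenius norm. Put $R_\xi = \sum_a S_{\xi,a}$, and put $R = R_{\xi_0}$ for one fixed question $\xi_0$. Define
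\begin{align*}
\omega(S) &= \sum_{x,y,a,b} \mu(x,y)V(x,y,a,b) \tr(S_{x,a}S_{y,b}), \\
q(S) &= \omega(S) - \frac34 \norm{R}^2 - \frac{3\ell}{2} \sum_\xi \norm{R_\xi - R}^2.
\end{align*}
We use the following identity. If $L$ is diagonal with real entries $\lambda_i$ and $\psi_L = \sum_i \lambda_i e_i \otimes e_i$, then
\begin{equation} \label{eq:state}
\ang{\psi_L, (E \otimes E')\psi_L} = \tr(ELE'^{\mathsf T}L).
\end{equation}

Suppose that $\val^*(G) \le 1/2$, and let the $S_{\xi,a}$ be real and positive semidefinite. Let
\[
L = R + \sum_\xi |R_\xi - R|, \qquad \Delta = \sum_\xi \norm{R_\xi - R},
\]
where $|\cdot|$ is the matrix absolute value. Then $L \succeq R_\xi$ for all $\xi$, and $\norm{L} \le \norm{R} + \Delta$. If $L = 0$, then $q(S) = 0$. Otherwise we may restrict all matrices to the range of $L$ and change the orthonormal basis, so that $L$ is diagonal and invertible.

The real symmetric matrices $E_{\xi,a} = L^{-1/2}S_{\xi,a}L^{-1/2}$ are positive semidefinite and satisfy $\sum_a E_{\xi,a} \preceq I$. For each $\xi$, add the remainder $I - \sum_a E_{\xi,a}$ to one of them. Together with $\psi_L/\norm{L}$ they form a strategy, and by \cref{eq:state} its value is at least $\omega(S)/\norm{L}^2$. Hence
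\[
\omega(S) \le \frac12(\norm{R} + \Delta)^2 \le \frac34\norm{R}^2 + \frac32\Delta^2 \le \frac34\norm{R}^2 + \frac{3\ell}{2}\sum_\xi \norm{R_\xi - R}^2,
\]
and $q$ is valid.

Now suppose that some strategy has value greater than $3/4$. By the Schmidt decomposition, we may assume that $\psi = \psi_L$ with $L$ diagonal and nonnegative and $\norm{L} = 1$. For $x \in \mathcal X$ and $y \in \mathcal Y$, put
\[
S_{x,a} = L^{1/2}E_{x,a}L^{1/2}, \qquad S_{y,b} = L^{1/2}E_{y,b}^{\mathsf T}L^{1/2}.
\]
Then $R_\xi = L$ for all $\xi$, and $\omega(S)$ is the value of the strategy by \cref{eq:state}. So $q(S) > 0$. Finally, replace each complex matrix $A + iC$ by the real matrix $\left(\begin{smallmatrix} A & -C \\ C & A \end{smallmatrix}\right)$. This preserves positive semidefiniteness and doubles $q(S)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Given $M$, compute a game by \cref{thm:mip}, a trace form $q$ by \cref{lem:game}, a polynomial $Q$ by \cref{prop:matrix}, and a digraph $\vec H$ by \cref{prop:digraph}. If $M$ does not halt, then $q$ is valid, and parts (a) of the two propositions show that $\vec H$ is negative. If $M$ halts, then $q$ is not valid, and parts (b) show that $\vec H$ is not locally negative.
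\end{proof}

\section{Odd and even hypergraphs} \label{sec:odd}

In this section we carry the subgraph criterion of Zhao and Zhou \cite[Section 4]{ZZ} over to hypergraphs, and prove the easy half of \cref{thm:hyper}.

Fix an oriented $k$-graph $\vec H$ with $m$ edges. A \emph{subgraph} is a set $F$ of edges, regarded as a hypergraph on all of $V(H)$. If a permutation $\pi$ of $V(H)$ maps a subgraph $F$ onto a subgraph $F'$, its \emph{sign} is $(-1)^r$, where $r$ is the number of $e \in F$ for which $\pi$ sends the orientation of $e$ to the opposite of the orientation of $\pi(e)$. We call $F$ \emph{odd} if it has an automorphism of sign $-1$, and \emph{even} otherwise. All isomorphisms between two even subgraphs $F$ and $F'$ have the same sign, which we denote by $\sgn(F,F')$.

\begin{lemma} \label{lem:criterion}
An oriented $k$-graph $\vec H$ is impartial if and only if every nonempty even subgraph $F$ satisfies
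\begin{equation} \label{eq:sgn}
\sum_{F' \cong F} \sgn(F,F') = 0,
\end{equation}
where the sum is over the subgraphs of $\vec H$ isomorphic to $F$. In this case, for every $n$, all $n$-vertex $k$-tournaments contain equally many copies of $\vec H$.
\end{lemma}

\begin{proof}
Fix $n \ge |V(H)|$. Encode a $k$-tournament on $[n]$ by an alternating function $B$ that takes the value $\pm 1$ on each $k$-tuple of distinct vertices. The number of labeled copies of $\vec H$ is
\[
2^{-m}\sum_{F} P_F(B), \qquad \text{where} \quad P_F(B) = \sum_{\varphi} \prod_{e \in F} B(\varphi(e))
\]
and $\varphi$ ranges over the injections $V(H) \to [n]$. Each $P_F$ is a multilinear polynomial in $\binom nk$ independent signs, and it is homogeneous of degree $|F|$.

If $\pi$ maps $F$ onto $F'$, then composing $\varphi$ with $\pi$ shows that $P_{F'}$ is $P_F$ times the sign of $\pi$. In particular, $P_F = 0$ when $F$ is odd. When $F$ is even, all injections with a given image $\varphi(F)$ contribute the same monomial with the same sign, so $P_F \ne 0$. Non-isomorphic subgraphs have no monomials in common. A multilinear polynomial is constant on the sign vectors if and only if its nonconstant coefficients vanish, and the lemma follows.
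\end{proof}

\begin{remark}
In \cite{ZZ}, impartiality of hypergraphs is phrased as constant density in all hypertourneyons. This is equivalent to our definition. Indeed, \cref{eq:sgn} implies constant density, by the same expansion with integrals in place of sums. Conversely, take a step function with $n = |V(H)|$ parts of measures $a_1, \dots, a_n$. Its density is a homogeneous polynomial in the $a_i$, in which the coefficient of $a_1 \cdots a_n$ is a fixed multiple of $\sum_F P_F(B)$. If the density is constant, then this coefficient does not depend on $B$.
\end{remark}

\begin{lemma} \label{lem:member}
Impartiality of oriented $k$-graphs is in $\CeqP$.
\end{lemma}

\begin{proof}
Let $n = |V(H)|$, and let $Z$ be the number of labeled copies of $\vec H$ in a uniformly random $k$-tournament on $V(H)$. For a permutation $\pi$ of $V(H)$, let $j(\pi)$ be the number of edges shared by $H$ and $\pi(H)$. Let $w(\pi) = 2^{j(\pi)}$ if the two orientations agree on all shared edges, and let $w(\pi) = 0$ otherwise. Then
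\[
\mathbb E Z = n!\,2^{-m} \qquad \text{and} \qquad \mathbb E Z^2 = n!\,2^{-2m}\sum_\pi w(\pi).
\]
So $Z$ is constant if and only if $\sum_\pi w(\pi) = n!$. The left-hand side is a function in $\#\mathsf P$.
\end{proof}

\section{Encoding a circuit} \label{sec:circuit}

A Boolean circuit $C$ is \emph{balanced} if it accepts exactly half of its inputs. Deciding whether a circuit is balanced is $\CeqP$-complete (see \cite{Wag}). So \cref{thm:hyper} follows from \cref{lem:member} and the next statement.

\begin{proposition} \label{prop:circuit}
Fix $k \ge 4$. Given a circuit $C$, one can compute in polynomial time an oriented $k$-graph that is impartial if and only if $C$ is balanced.
\end{proposition}

We will build $\vec H$ so that its nonempty even subgraphs correspond to the inputs of $C$, are all isomorphic, and have signs given by the output. The use of twin vertices to enforce parity conditions is reminiscent of the construction of Cai, F\"urer, and Immerman~\cite{CFI}.

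We may assume that $C$ has at least one gate, that all gates are NAND gates with two inputs, and that every wire leads to the output. For a gate $g$, let $w_1(g)$ and $w_2(g)$ be its input wires and let $w_3(g)$ be its output wire. We first describe the construction for $k = 4$.

\subsection*{Choices and options.}
Each wire $w$ has one \emph{choice}, between the two \emph{options} $(w,0)$ and $(w,1)$. Each gate $g$ has two choices: for each $a \in \{0,1\}$, there is a choice between the options $(g,a,0)$ and $(g,a,1)$. The last coordinate of an option is its \emph{bit}, and the first is its \emph{owner}.

\subsection*{Junctions.}
A \emph{junction} is an ordered pair $(p,p')$ of new vertices. Create one junction for each choice. Also create a junction $J(g,i,c)$ for each gate $g$, each $i \in \{1,2,3\}$ and each $c \in \{0,1\}$. Every option has a list of junctions, which begins with the junction of its choice and continues as follows.
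\begin{itemize}
\item For $(w,c)$, it continues with the junctions $J(g,i,c)$ such that $w_i(g) = w$. The pairs $(g,i)$ are taken in the same order for both values of $c$.
\item For $(g,a,b)$, it continues with $J(g,1,a)$, $J(g,2,b)$ and $J(g,3,1-ab)$.
\end{itemize}
The length $r \ge 2$ of the list depends only on the owner. Give each owner an integer $L \ge r+5$ of polynomial size, such that $L + r + 1$ is even and different owners have different values of $L$.

\subsection*{Edges.}
Let $*$ be one more vertex. Each choice, with junction $(p,p')$, has two new vertices $u_0, u_1$ and an \emph{anchor} edge
\[
(p,p',u_0,u_1).
\]
Each option has a \emph{module}, consisting of $L$ \emph{ring} edges and $r$ \emph{pins}:
\[
R_j = (y_j, y_{j+1}, s_j, o_j) \quad (1 \le j \le L), \qquad (o_j, s'_j, p_j, p'_j) \quad (1 \le j \le r).
\]
Here $(p_j,p_j')$ is the $j$-th junction on the list of the option, and $y_{L+1} = y_1$. The vertices $y_j$, $s_j$, $s'_j$ and $o_1, \dots, o_r$ are new, and lie in no edge outside the module. If the option has bit $c$, then $o_{r+2}$ is the vertex $u_c$ of its choice. All other $o_j$ equal $*$.

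Edges are oriented as written, with one exception. In the module of every option with bit $1$, other than the one owned by the output wire, we reverse the orientation of $R_1$.

For $k > 4$, append the same $k-4$ new vertices, in the same order, to every edge. This completes the definition of $\vec H$.

\medskip

An input $x$ of $C$ gives each wire a value, and so selects one option for each owner: $(w,c)$ if the wire $w$ has value $c$, and $(g,a,b)$ if the inputs of the gate $g$ have values $a$ and $b$. Let $F_x$ consist of the modules of the selected options and the anchors of their choices. Different inputs give different subgraphs, and $|F_x|$ is even.

\begin{lemma} \label{lem:only}
Every nonempty even subgraph of $\vec H$ equals $F_x$ for some input $x$.
\end{lemma}

\begin{proof}
Let $F$ be even. We use two observations.
\begin{enumerate}
\item[(i)] No edge of $F$ has two vertices of degree one in $F$, since swapping them would be an automorphism of sign $-1$.
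\item[(ii)] Each junction lies in an even number of edges of $F$. Indeed, swapping its two vertices is an automorphism that reverses exactly the edges containing it.
\end{enumerate}

Each $s_j$ and each $s'_j$ lies in only one edge of $\vec H$. So by (i), if a ring edge or a pin is in $F$, then each of its other vertices lies in a second edge of $F$. It follows that $F$ contains each module entirely or not at all. It also follows that if $F$ contains a module, then it contains the anchor of the corresponding choice. Say that an option is \emph{present} if its module is in $F$.

The junction of a choice lies in its anchor and in one pin from each of its two options. By (ii), either the anchor is in $F$ and exactly one of the options is present, or none of the three is. In particular, each wire has at most one present option.

Now consider a gate $g$. By (ii) for $J(g,1,a)$, the option $(w_1(g),a)$ is present if and only if one of $(g,a,0)$ and $(g,a,1)$ is. So $g$ also has at most one present option. By (ii) for the six junctions $J(g,i,c)$, there are two cases. Either $g$ and its three wires have no present options, or their present options are
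\[
(g,a,b), \quad (w_1(g),a), \quad (w_2(g),b), \quad (w_3(g),1-ab)
\]
for some $a$ and $b$. Since the circuit is connected, either no option is present and $F$ is empty, or the present options are those selected by some input $x$. In the latter case $F = F_x$.
\end{proof}

\begin{lemma} \label{lem:even}
Each $F_x$ is even.
\end{lemma}

\begin{proof}
We ignore isolated vertices, which do not affect signs. Call two vertices \emph{twins} if they lie in the same edges of $F_x$. Every edge of $F_x$ has exactly one vertex of degree one, namely $s_j$, $s'_j$, or the unused one of $u_0$ and $u_1$. Each junction that appears in $F_x$ lies in exactly two edges. The remaining vertices of degree two join two consecutive ring edges, a ring edge and its pin, or a ring edge and an anchor, and they have no twins. The vertex $*$ has degree greater than two and does not lie in every edge. Thus the only twins are the two vertices of a junction, and the $k-4$ vertices that lie in all edges.

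Form a graph $\Gamma$ on the edges of $F_x$ by joining two edges when they share a vertex of degree two that has no twin. Every automorphism of $F_x$ induces an automorphism of $\Gamma$. The graph $\Gamma$ has one component for each owner. This component is a cycle of length $L$ with pendant vertices at positions $1, \dots, r$ and $r+2$. Since $r \ge 2$ and $L \ge r+5$, it has no nontrivial automorphism. The values of $L$ are distinct, so $\Gamma$ has no nontrivial automorphism either.

Hence an automorphism of $F_x$ fixes every edge, and is a product of transpositions of twins. Such a transposition reverses either two edges or all $|F_x|$ edges, so it has sign $1$.
\end{proof}

\begin{lemma} \label{lem:iso}
For all inputs $x$ and $x'$, we have $F_x \cong F_{x'}$ and $\sgn(F_x, F_{x'}) = (-1)^{C(x) + C(x')}$.
\end{lemma}

\begin{proof}
For each owner, map the module selected by $x$ to the module selected by $x'$, sending every vertex to the vertex with the same name. This is consistent on junctions. Indeed, the two pins that share a junction $J(g,i,\cdot)$ occupy positions on their lists that do not depend on the input, and the junction of a choice lies in only one selected module. Finally, map the unused vertex of each anchor to the unused vertex of the corresponding anchor, and fix the $k-4$ common vertices. This is an isomorphism.

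Consider one owner. If the two selected options have the same bit, then all orientations are preserved. If their bits differ, then the orientation of the anchor is reversed, since the roles of $u_0$ and $u_1$ are exchanged. The orientation of $R_1$ is then reversed as well, unless the owner is the output wire, and no other edge is affected. So each owner other than the output wire contributes $1$ to the sign, and the output wire contributes $(-1)^{C(x) + C(x')}$.
\end{proof}

\begin{proof}[Proof of \cref{prop:circuit}]
By \cref{lem:only,lem:even,lem:iso}, the nonempty even subgraphs of $\vec H$ are exactly the $F_x$, and they form a single isomorphism class. By \cref{lem:criterion,lem:iso}, $\vec H$ is impartial if and only if $\sum_x (-1)^{C(x)} = 0$.
\end{proof}

\section{Further questions} \label{sec:further}

\subsection{Negative digraphs}
The digraphs in \cref{thm:main} have treewidth two, but they have many $4$-cycles and vertices of large degree. Our argument uses both features, as it needs many paths among three points. Most of the known work on negativity concerns trees, where there may still be room for a classification.

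\begin{problem}
Is negativity decidable for oriented paths, for oriented trees, or for digraphs of bounded degree?
\end{problem}

One can also fix an undirected graph and ask whether it has any negative orientation, as in \cite{FHMZ,HMNTW}. Our reduction does not apply to this question, since all of its information is carried by the orientation.

\subsection{Directed hypergraphs}
A ring edge in \cref{sec:circuit} has one private vertex, and this forces each of its other three vertices to lie in a second edge. In a $3$-graph, an edge with a private vertex has only two other vertices, and we do not know how to encode a circuit with such edges. So the case $k = 3$ may behave like either of its neighbors.

\begin{problem}
Can impartial oriented $3$-graphs be recognized in polynomial time?
\end{problem}

\end{document}
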